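# High-Precision Priority Range Trees in Linear Space

Claude

*Autonomous unpublished manuscript*

## Abstract

The priority range tree of Goodrich and Strash stores $n$ planar points with polynomially bounded weights in linear space, after rounding every weight to a power of two. It answers three-sided threshold queries in $O(\log(W/w)+k)$ time and top-$k$ queries in $O(\log\log n+\log(W/w)+k)$ time.

We show that linear space suffices to keep $\log^{1-\varepsilon}n$ significant bits of every weight instead of one. We also remove the $\log\log n$ term and the bound on the weights, and we sort the output. In rank space with polynomial weights, the time drops to $O(\log\log(W/w)+k)$, and to $O(1+k)$ at the original precision.

The main ingredient is a structure for exact priorities that uses $O(n+nH/\log^{1-\varepsilon}n)$ words, where $H$ is the entropy of the priorities. Raising the precision to $\log^{1-o(1)}n$ bits would improve Chazelle's 1988 space bound for planar range reporting.

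## 1. Introduction

### 1.1 The problem

Let $P$ be a set of $n$ points in the plane, each with a priority from a totally ordered set. Points of equal priority form a *class*. If the classes have sizes $n_1,\dots,n_m$, the *entropy* of the priorities is

$$H=\sum_j \frac{n_j}{n}\log\frac{n}{n_j}\le\log m\le\log n .$$

A range $R$ is *three-sided* if it has the form $[a,b]\times[c,\infty)$, and *four-sided* if it is any axis-parallel rectangle. There are two kinds of query.

- A *threshold query* reports all points in $R$ with priority at least $\tau$.
- A *top-$k$ query* reports $k$ points of highest priority in $R$, with ties broken arbitrarily. If $R$ contains fewer, it reports all of them.

The output is *sorted* if it comes in nonincreasing order of priority. In the theorems, $k$ is the number of points reported.

Let $\rho$ be the number of points of $P$ with priority at least $\tau$. For a top-$k$ query, $\tau$ is the lowest priority reported. If $R$ has too few points, $\tau$ is the lowest priority in $P$. Goodrich and Strash likewise spend $O(\log n)$ time on an empty range.

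**Weights.** Suppose the points have positive weights $w(p)$ with sum $W$. For an integer $s\ge0$, define

$$\langle w\rangle_s=2^{e-s}\lfloor w/2^{e-s}\rfloor,\qquad e=\lfloor\log w\rfloor .$$

This keeps the leading bit of $w$ and the next $s$ bits. At *precision $s$*, the priority of $p$ is $\langle w(p)\rangle_s$, and a query weight $w$ means the threshold $\langle w\rangle_s$. For a top-$k$ query, $w$ is the smallest weight reported, or the smallest weight in $P$ if $R$ has too few points. Since $\langle w\rangle_s>w/2$, we always have

$$\rho\le 2W/w. \tag{1}$$

The weights are *polynomial* if $w_{\max}/w_{\min}\le n^{O(1)}$.

**Model.** We use the word RAM with $\Theta(\log n)$-bit words and consider two kinds of coordinates.

- *Real* coordinates occupy one cell each and can only be compared. Real weights are treated the same way at query time.
- In *rank space*, the $x$-coordinates form a permutation of $[n]=\{0,\dots,n-1\}$, and so do the $y$-coordinates.

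Integer coordinates reduce to rank space with one predecessor search per side of the query. All structures are static and all query bounds are worst-case. We do not optimize preprocessing time. Logarithms are binary, and inside asymptotic notation they are taken to be at least 1.

### 1.2 Previous results

The main theorem of Goodrich and Strash [11] treats polynomial weights at precision $s=0$, so there are $O(\log n)$ classes. Later work treats exact priorities. The best bounds I know are below. The rows from [6] and [17] are for rank space.

| Source | Priorities | Queries | Words | Time |
|---|---|---|---|---|
| Goodrich, Strash [11] | precision 0 | threshold | $O(n)$ | $O(\log\frac Ww+k)$ |
| Goodrich, Strash [11] | precision 0 | top-$k$ | $O(n)$ | $O(\log\log n+\log\frac Ww+k)$ |
| Chan, Larsen, Pătraşcu [6] | exact | threshold, top-1 | $O(n\log^\varepsilon n)$ | $O(\log\log n+k)$ |
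| Nekrich [17] | exact | threshold, top-1 | $O(n)$ | $O((k+1)\log^\varepsilon n)$ |
| Nekrich [17] | exact | threshold, top-1 | $O(n\log\log n)$ | $O((k+1)\log\log n)$ |
| Navarro, Nekrich [16] | exact | top-$k$ | $O(n)$ | $O((k+\log n)\log^\varepsilon n)$ |
| Rahul, Tao [20] | exact | top-$k$ | $O(n\frac{\log n}{\log\log n})$ | $O(\log n+k)$ |

The first two rows are for three-sided ranges; for four-sided ranges, [11] uses $O(n\log n)$ words. The other rows allow four-sided ranges. Each of them needs either superlinear space or superconstant time per reported point.

Rahul and Tao [21] also give a general reduction from top-$k$ queries to threshold and top-1 queries, with expected bounds and unsorted output. Sorted output at constant cost per point is known in one dimension [4], for quadrants [7], and when the priority is one of the coordinates [18].

With only $O(\log n)$ classes, unsorted threshold queries in rank space are easy: store one $O(n)$-bit range-maximum index [9] per threshold. That method takes superlinear space once there are more classes.

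### 1.3 New results

Fix any constant $0<\varepsilon<1$.

**Theorem 1 (exact priorities).** There is a structure of

$$O\!\left(n+\frac{nH}{\log^{1-\varepsilon}n}\right)$$

words that answers three-sided threshold and top-$k$ queries with sorted output. The query time is $O(\log\log\rho+k)$ in rank space and $O(\log\rho+k)$ for real coordinates. If there are only $\log^{O(1)}n$ classes, then $O(n)$ words and $O(1+k)$ time suffice in rank space.

The space is therefore linear for up to $2^{\log^{1-\varepsilon}n}$ classes, compared with $O(\log n)$ classes in [11]. Throughout this range, Theorem 1 removes both the $\log^\varepsilon n$ space factor of [6] and the $\log^\varepsilon n$ time factor of [17]. For every $H$, its bounds are at least as good as those of [6].

The next theorem directly strengthens the main theorem of [11].

**Theorem 2 (weights).** For arbitrary positive weights and any precision $s\le\log^{1-\varepsilon}n$, three-sided threshold and top-$k$ queries can be answered with sorted output, using $O(n)$ words, in the following times:

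1. $O(\log(W/w)+k)$ for real coordinates;
2. $O(\log^{\varepsilon}(W/w)+k)$ in rank space;
3. $O(\log\log(W/w)+k)$ in rank space, if the weights are polynomial;
4. $O(1+k)$ in rank space, if the weights are polynomial and $s=O(\log\log n)$.

**Theorem 3 (four-sided ranges).** For arbitrary exact priorities, there is a structure of $O(n\log^\varepsilon n)$ words that answers four-sided threshold and top-$k$ queries with sorted output. The query time is $O(\log\log\rho+k)$ in rank space and $O(\log\rho+k)$ for real coordinates.

With $n$ in place of $\rho$, the unsorted threshold and top-1 cases of Theorem 3 are due to [6]. The main new part is sorted top-$k$ reporting in the same worst-case bounds.

**Integer weights often need no rounding.** For positive integer weights, Gibbs' inequality against the distribution $q_j=1/(j(j+1))$, followed by concavity of the logarithm, gives

$$H\le \frac1n\sum_p\log\bigl(2w(p)^2\bigr)\le 1+2\log(W/n).$$

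So Theorem 1 handles *exact* weights in linear space whenever the average weight is at most $2^{\log^{1-\varepsilon}n}$. This covers the Zipf weights $\lceil n/i\rceil$, a motivating distribution in [11].

I do not obtain linear space for all exact polynomial weights. Section 6 shows that doing so would settle a long-standing problem about planar range reporting. It also gives lower bounds on the query time.

### 1.4 Method

Section 3 solves the exact problem on $N$ points in $O(N\log^{1+\delta}N)$ *bits*. Section 4 shows that a problem with $m$ classes reduces, with linear extra space, to problems on blocks of about $m^2\log n$ points. If $\log m\le\log^{1-\delta}n$, the exact structure on such a block uses only $O(\log n)$ bits per point, which is linear space. Section 5 makes the space depend on $H$ and the time on $\rho$.

Several techniques are borrowed:

- The lopsided grid and its bootstrapping come from Chan, Larsen and Pătraşcu [6], building on [2].
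- Combining stored answers with radix sort at doubly exponential scales, and doubling $k$ to report online, come from Brodal et al. [4].
- The layers in Section 5 follow Iacono's working-set structure [13].

## 2. Tools

We use the following published results.

**(T1) Predecessor search.** A set of $N$ integers from $[U]$ can be stored in $O(N\log U)$ bits so that the rank of a query integer is found in $O(\log\log U)$ time [23]. If $N\le\log^{O(1)}n$ and $U\le n$, then $O(N)$ words and $O(1)$ time suffice [10]. The most significant set bit of a word can be found in $O(1)$ time [10].

**(T2) Range maxima.** An array of length $N$ can be stored in $O(N)$ words so that the position of the maximum in any subarray is found in $O(1)$ time [9].

**(T3) Bit vectors.** A vector of $n$ bits can be stored in $O(n)$ bits so that the number of ones in any prefix is found in $O(1)$ time [15].

**(T4) Shallow cuttings** [1]. Say that $q$ *dominates* $p$ if $q\ge p$ in every coordinate. Take $N$ points in $\mathbb R^3$ with distinct coordinates, and let $1\le K\le N$. There are $O(N/K)$ *corners*, possibly with infinite coordinates, each dominating $O(K)$ input points, such that every point dominating at most $K$ input points is dominated by a corner.

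**(T5) Point location** [5]. A planar subdivision formed by $O(N)$ noncrossing axis-parallel segments on an $O(N)\times O(N)$ grid can be stored in $O(N\log N)$ bits so that point location takes $O(\log\log N)$ time.

The bit bounds in (T1) and (T5) come from running the linear-space structures with words of $\Theta(\log U)$ and $\Theta(\log N)$ bits, respectively. Packing these short words into machine words costs a constant factor in time. All pointers inside a substructure are relative to its start.

**Ranked instances.** A *ranked instance* of size $N$ is a set of $N$ triples $(x,y,z)$ in which each coordinate is a permutation of $[N]$. Smaller $z$ means higher priority. The query $\operatorname{top}(R,k)$ returns the $k$ points of smallest $z$ with $(x,y)\in R$, or all such points if there are fewer, sorted by $z$. We may assume $1\le k\le N$.

Given the answers to $\operatorname{top}(R,k)$ on a constant number of subsets, we get the answer on their union in $O(k)$ time by merging and dropping duplicates.

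**Restriction.** Let $Q$ be a nonempty subset of $N$ points in rank space. We make $Q$ a ranked instance by replacing coordinates and priorities with their ranks in $Q$, breaking ties in priority arbitrarily. We store (T1) on the $x$- and $y$-coordinates of $Q$, and an array mapping the new points to the old ones.

This costs $O(|Q|\log N)$ bits, $O(\log\log N)$ time per query, and $O(1)$ time per reported point. Unbounded sides of a query stay unbounded. Unless stated otherwise, a structure built on a subset is built through restriction.

**Standard runs.** In a sequence of $g\ge1$ objects, a *standard run* is a contiguous subsequence whose length is a power of two. There are at most $g(1+\lfloor\log g\rfloor)$ standard runs. Every nonempty contiguous subsequence is the union of two of them, possibly overlapping, and they can be found in $O(1)$ time.

## 3. Sorted top-k queries with exact priorities

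We start with a constant-height range tree in the style of Bentley and Maurer [3].

**Lemma 4.** For every fixed $\gamma>0$, a ranked instance of size $N$ can be stored in $O(N\log N)$ bits so that $\operatorname{top}(R,k)$ takes $O(N^\gamma+k)$ time for every rectangle $R$.

*Proof.* Let $h=\lceil3/\gamma\rceil$ and $f=\lceil N^{1/h}\rceil$. For each pair $0\le i,j<h$, store the points sorted lexicographically by $(\lfloor x/f^i\rfloor,\lfloor y/f^j\rfloor,z)$. This is a constant number of arrays.

Every interval of $[N]$ is a disjoint union of at most $2hf$ intervals of the form $[uf^i,(u+1)f^i)$ with $i<h$. Hence the points in $R$ form a disjoint union of $O(f^2)$ subarrays, each sorted by $z$. We find these by binary search.

For any $\zeta$, we can now count the points in $R$ with $z\le\zeta$ in $O(f^2\log N)$ time. A binary search on $\zeta$ therefore finds the last key of the answer in $O(f^2\log^2N)=O(N^\gamma)$ time. Collect the corresponding prefixes of the subarrays and radix sort them in base $f$. The $h$ passes take $O(f+k)$ time. ∎

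A linear-space version of the next lemma appears in [7]. The weaker form we need has a short proof.

**Lemma 5.** A ranked instance of size $N$ can be stored in $O(N\log N\log\log N)$ bits so that $\operatorname{top}(R,k)$ takes $O(\log\log N+k)$ time for every quadrant $R$.

*Proof.* By keeping four reflected copies, we may assume $R=(-\infty,a]\times(-\infty,b]$ with $a,b\in[N]$.

*Structure.* For each of the $O(\log\log N)$ distinct values $K_i=\min(N,2^{2^i})$, take a shallow cutting (T4) with $K=K_i$. Discard the corners that dominate no input point. Round the others down and clip them to $[N]^3$.

For each corner, build Lemma 4 with $\gamma=1/2$ on the points it dominates. For each $i$ these sets have total size $O(N)$, so they take $O(N\log N)$ bits.

For each cutting we must also find, given $(a,b)$, a corner $v$ of largest $z$ subject to $v_x\ge a$ and $v_y\ge b$. Process the corners by decreasing $z$, and assign to each the part of its planar quadrant not covered by earlier quadrants. The earlier quadrants form a staircase, so each corner adds at most one horizontal and one vertical segment, with no crossings. Draw the segments at half-integer coordinates and store the subdivision by (T5).

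*Query.* Take the least $i$ with $K_i\ge k$, so that $K_i\le\max(2,k^2)$. Find $v$ in cutting $i$ and ask $\operatorname{top}(R,k)$ on the points dominated by $v$. If there is no such $v$, return the empty list. The time is $O(\log\log N+\sqrt{K_i}+k)=O(\log\log N+k)$.

*Correctness.* If the true answer is empty, so is the returned one. Otherwise let $\zeta$ be its largest key. The point $(a,b,\zeta)$ dominates at most $k\le K_i$ input points, so some corner dominates it. Thus $v$ exists and $v_z\ge\zeta$, so $v$ dominates the whole answer. ∎

**Lemma 6.** Let $Q$ be a subset of a ranked instance of size $N$, and let $t$ be an integer with $\max(2,\log N)\le t\le2N$. Suppose $Q$ is divided by $x$ into at most $t$ *columns*. Divide $Q$ by $y$ into *rows* of $t^6$ consecutive points, the last possibly shorter.

There is a structure of $O(|Q|\log N\log\log N)$ bits with the following property. If the $x$-range of $R$ is a given interval of columns, then $\operatorname{top}(R,k)$ on $Q$ takes $O(\log\log N+k)$ time plus at most two queries $\operatorname{top}(R,k)$ on rows.

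*Proof.* Let $B_i=t^{6\cdot2^i}$ for $i=0,1,\dots$, stopping at the first $i$ with $\sqrt{B_i}\ge N$. There are $O(\log\log N)$ levels. At level $i$, divide $Q$ by $y$ into *$i$-rows* of $B_i$ points, the last possibly incomplete. The 0-rows are the rows of the statement.

*Structure.* Store (T1) on the $y$-coordinates of $Q$. At each level $i$, store the following.

- For every standard run of complete $i$-rows and every interval of columns, store the sorted list of the best $\sqrt{B_i}$ points in their intersection, padded if there are fewer.
- If $i\ge1$, store Lemma 4 with $\gamma=1/4$ on every $i$-row.

The lists at level $i$ have total length at most

$$\frac{|Q|}{B_i}(1+\log N)\,t^2\sqrt{B_i}\le\frac{2t^3|Q|}{\sqrt{B_i}}\le2|Q|.$$

So each level takes $O(|Q|\log N)$ bits.

*Query.* Take the least $i$ with $\sqrt{B_i}\ge k$. Find the first and last $i$-rows that contain points in the $y$-range of $R$. The $i$-rows strictly between them are complete and lie inside that range. If there are any, they are the union of two standard runs, whose answers are prefixes of two stored lists.

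It remains to query the first and last $i$-rows. If $i=0$, these are the two permitted queries. If $i\ge1$, then $k>\sqrt{B_{i-1}}=B_i^{1/4}$, so Lemma 4 answers them in $O(\log\log N+k)$ time, including restriction. Finally, merge the at most four lists. ∎

**Proposition 7.** For every fixed $\delta>0$, a ranked instance of size $N$ can be stored in $O(N\log^{1+\delta}N)$ bits so that $\operatorname{top}(R,k)$ takes $O(\log\log N+k)$ time for every rectangle $R$.

*Proof.* Say that a rectangle has *type $d$* if at most $d$ of its two defining intervals are bounded at both ends. Let $A_d(\alpha)$ be the following statement:

> Every ranked instance of size $N$ has a structure of $O(N\log^\alpha N)$ bits that answers type-$d$ queries in $O(\log\log N+k)$ time.

Lemma 5 gives $A_0(\beta)$ for all $\beta>1$. Now let $d\in\{1,2\}$, and assume $A_{d-1}(\beta)$ for some $\beta>1$. We prove two claims.

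- **(i)** $A_d(\beta+1)$ holds.
- **(ii)** If $A_d(\alpha)$ holds for some $\alpha>\beta$, then $A_d(\alpha')$ holds for $\alpha'=\beta+1-\beta/\alpha$.

*Common construction.* Write $L=\log N$. We may assume that $N$ exceeds a suitable constant. For a power of two $t$, form the $t$-ary tree whose nodes are the nonempty sets $\{p: ut^j\le p_x<(u+1)t^j\}$. It has $O(L/\log t)$ levels. Store the $A_{d-1}(\beta)$ structure on every node, using $O(NL^\beta)$ bits per level.

The root handles queries of type $d-1$. For the other queries, by keeping a second copy with the axes exchanged, we may assume $R=[a,b]\times Y$ with $a,b\in[N]$. The case $a=b$ concerns a single point.

If $a<b$, find the lowest common ancestor of $a$ and $b$ from the leading bit of $a\oplus b$. In the child containing $a$, the query equals $[a,\infty)\times Y$. In the child containing $b$, it equals $(-\infty,b]\times Y$. Both have type $d-1$. What remains is the *middle query*, on the children strictly between these two.

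*Proof of (i).* Take $t=2$. There is no middle query, and the space is $O(NL^{\beta+1})$ bits.

*Proof of (ii).* Take $t=2^{\lceil L^{\beta/\alpha}\rceil}$, so that $L\le t\le2N$. At every internal node, store Lemma 6 with the children as columns, and store the $A_d(\alpha)$ structure on each of its rows.

A row has at most $t^6$ points. Its structure therefore takes $O(\log^\alpha t)=O(L^\beta)$ bits per point, plus $O(L)$ for restriction. Lemma 6 takes $O(L\log L)=O(L^\beta)$ bits per point. There are $O(L^{1-\beta/\alpha})$ levels, so the total is $O(NL^{\alpha'})$ bits.

The middle query has type $d$, and Lemma 6 reduces it to two row queries. The total time is $O(\log\log N+k)$.

*Iteration.* In (ii) we have

$$0<\alpha'-\beta=\frac{\alpha-\beta}{\alpha}<\frac{\alpha-\beta}{\beta}.$$

Starting from (i), a constant number of applications of (ii) therefore gives $A_d(\alpha)$ for any fixed $\alpha>\beta$. Each application changes the hidden constants by a constant factor. Since $\beta>1$ was arbitrary, $A_1(\alpha)$ holds for all $\alpha>1$. Repeating the argument gives $A_2(\alpha)$ for all $\alpha>1$. ∎

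## 4. Many classes in linear space

A *stream* for a range $R$ outputs, on demand, the points in $R$ in nonincreasing order of priority, followed by an end marker. It has *start-up time* $T$ if, for every $k\ge1$, its first $k$ outputs take $O(T+k)$ time in total. We can merge a constant number of streams on disjoint sets within the same bound.

A structure that answers $\operatorname{top}(R,k)$ in $O(T+k)$ time, for an integer $T\ge1$, gives a stream with start-up time $T$. Ask it for $T,2T,4T,\dots$ points, making each call only when the previous answer is used up. Skip the points already output, and make no further call once an answer is shorter than requested. The costs form a geometric series.

The next lemma is the source of the space saving. Its block size depends only logarithmically on the number of points.

**Lemma 8 (reduction to blocks).** Let $Q$ be a set of $N\le n$ points in rank space with $m$ nonempty classes. Divide $Q$ by $x$ into *blocks* of

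$$B=m^2(1+\lfloor\log N\rfloor)$$

consecutive points, the last possibly shorter. With $O(N)$ extra words, a stream for a three-sided range can be produced from:

- at most two streams for the same range on single blocks;
- at most two successor searches, each in a stored set of at most $m$ integers from $[N]$;
- $O(k)$ further time for the first $k$ outputs.

The stored sets have total size $O(N)$.

*Proof.* Number the classes $1,\dots,m$ by decreasing priority. There are $g=\lfloor N/B\rfloor$ complete blocks. Store three things.

1. For each class $j$, store the array $A_j$ of its points sorted by $x$, with (T2) on their $y$-coordinates.
2. For each boundary of a complete block and each class $j$, store the number of points of $A_j$ to the left of that boundary.
3. For each standard run $I$ of complete blocks, let $\mu_I(j)$ be the largest $y$-coordinate of a class-$j$ point in $I$, or $-\infty$ if there is none. Store the set $M_I$ of finite values $\mu_I(j)$. For each $\mu\in M_I$, store the increasing list of all $j$ with $\mu_I(j)\ge\mu$.

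Item 1 takes $O(N)$ words. Item 2 takes $O((g+1)m)=O(N)$ words. Item 3 takes $O(m^2)$ words per run, and there are at most $g(1+\lfloor\log N\rfloor)\le N/m^2$ runs. The total is $O(N)$ words.

Let $R=[a,b]\times[c,\infty)$ with $a,b\in[N]$. Open streams on the blocks containing $a$ and $b$. If there are blocks strictly between them, they form a run $J=I_1\cup I_2$, where $I_1$ and $I_2$ are standard. We build a stream for $J$ and merge it with the other two.

Class $j$ has a point in $I_r$ with $y\ge c$ exactly when $\mu_{I_r}(j)\ge c$. These classes form the list stored with the least element of $M_{I_r}$ that is at least $c$. If there is no such element, there are no such classes. Merging the two lists lazily and dropping duplicates gives the classes that occur in $J\cap R$, in order, at constant cost each.

For each such class $j$, item 2 gives the subarray of $A_j$ that lies in $J$. Find its highest point by (T2). If that point has $y\ge c$, output it and recurse on the subarrays to its left and right. Otherwise end this branch. This reports exactly the class-$j$ points of $J\cap R$.

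The first call for each class produces an output, and every output creates at most two further calls. So the first $k$ outputs take $O(k)$ time. ∎

Very small blocks can be handled with constant start-up time.

**Lemma 9.** For every constant $C$, a ranked instance of size $N\le\log^Cn$ can be stored in $O(N)$ words so that three-sided streams have start-up time $O(1)$.

*Proof.* Build a balanced tree on the $z$-order with fan-out $f=\lceil\sqrt{\log n}\rceil$. Its height is constant. A *vector* consists of $f$ fields of $O(\log\log n)$ bits, one field per child, and fits in $O(1)$ words.

At an internal node $v$, list its $N_v$ points by $x$ and store two kinds of vector.

- For every prefix of the list, store the number of its points in each child.
- For every standard run of the list, store for each child the value $1+\max y$ over that child's points in the run, or 0 if there are none.

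Packed together, these take $O(N_v\sqrt{\log n}\,(\log\log n)^2)=O(N_v\log n)$ bits. The whole tree therefore takes $O(N)$ words.

Let the query be $[a,b]\times[c,\infty)$, with $0\le c\le N$. It reaches a node with the interval of that node's list that lies in $[a,b]$. Cover this interval by two standard runs. A child contains a point of the range exactly when its field is at least $c+1$ in one of the two run vectors.

All fields can be tested at once. Give each field a spare leading bit set to 1, copy $c+1$ into every field by one multiplication, subtract, and keep the spare bits. Take the OR of the two results, and enumerate its set bits by (T1).

Visit the corresponding children in $z$-order, using two prefix vectors to compute each child's interval. At a leaf, output its point. Every visited node other than the root contains a point of the range, and the height is constant. So each output takes $O(1)$ time. ∎

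**Proposition 10.** Let $Q$ be a set of $N\le n$ points in rank space with $m$ classes. Fix $0<\delta<1$ and $\gamma>0$. Three-sided streams can be supported in $O(N)$ words with start-up time:

- **(a)** $O(\log\log N)$, if $\log m\le\log^{1-\delta}n$;
- **(b)** $O(1)$, if $m\le\log^{O(1)}n$;
- **(c)** $O((m\log n)^\gamma)$, for every $m$.

*Proof.* Apply Lemma 8, using (T1) for its successor searches and restriction for its blocks. This takes $O(N)$ words and adds $O(\log\log N)$ to the start-up time. It remains to choose the structure on each block.

(a) Use Proposition 7. Since $\log B=O(\log^{1-\delta}n)$, the number of bits per point is

$$O(\log^{1+\delta}B)=O(\log^{1-\delta^2}n)=O(\log n).$$

A block has at most $N$ points, so its start-up time is $O(\log\log N)$.

(b) Here $B\le\log^{O(1)}n$, so we can use Lemma 9. Every set searched, whether in Lemma 8 or in a restriction, has size at most $B$. The second part of (T1) makes each search take $O(1)$ time.

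(c) Use Lemma 4 with exponent $\gamma/2$. The start-up time is $O(B^{\gamma/2}+\log\log N)=O((m\log n)^\gamma)$. ∎

## 5. Proofs of the theorems

A stream answers both kinds of query with sorted output. For top-$k$, stop after $k$ points. For a threshold, stop at the first point below it. The next lemma makes the search cost depend on $\rho$.

**Lemma 11.** Consider either three-sided or four-sided ranges, and give each point a cost $\sigma(p)\ge1$. Suppose every nonempty $Q\subseteq P$, placed in its own rank space, supports streams with start-up time $O(\log\log|Q|)$ in $O(\sum_{p\in Q}\sigma(p))$ words.

Then $O(\sum_{p\in P}\sigma(p))$ words suffice for sorted threshold and top-$k$ queries on $P$. The time is $O(\log\log\rho+k)$ in rank space and $O(\log\rho+k)$ for real coordinates.

*Proof.* Sort $P$ by nonincreasing priority. Set $N_{-1}=0$. For $i\ge0$, set $N_i=2^{2^i}$ for real coordinates and $N_i=2^{2^{2^i}}$ in rank space. *Layer $i$* consists of the points in positions $N_{i-1}+1,\dots,\min(N_i,n)$. Build the assumed structure on each nonempty layer.

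For real coordinates, we translate a query to the rank space of layer $i$ by binary search, in $O(2^i)$ time. In rank space, we mark the layer's $x$- and $y$-coordinates in two $n$-bit vectors and translate in $O(1)$ time by (T3). There are $O(\log\log\log n)$ such vectors, so they fit in $O(n)$ words. In both cases, layer $i$ has start-up time $O(2^i)$.

Read the layers' streams one after another. A top-$k$ query stops as soon as it has $k$ points. A threshold query stops at the first point below $\tau$, and it does not open a layer whose best priority is below $\tau$.

If layer $i$ is the last one opened, the total time is $O(2^i+k)$. If $i\ge1$, that layer contains a point of priority at least $\tau$, so $\rho>N_{i-1}$. This gives $2^i\le2\log\rho$ for real coordinates and $2^i\le2\log\log\rho$ in rank space. ∎

**Proof of Theorem 3.** Apply Lemma 11 to Proposition 7, with $\delta=\varepsilon$ and $\sigma(p)=\log^\varepsilon n$. ∎

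**Proof of Theorem 1.** Let $\delta=\varepsilon/2$ and $M=2^{\log^{1-\delta}n}$. Call a class *large* if it has at least $n/M$ points of $P$, and *small* otherwise. There are at most $M$ large classes.

Let $n'$ be the number of points in small classes. Each contributes more than $\log M$ to $nH=\sum_jn_j\log(n/n_j)$. Hence

$$n'\le nH/\log^{1-\delta}n.$$

Given $Q\subseteq P$, store its points from large classes by Proposition 10(a) and its other points by Proposition 7, and merge the two streams. This meets the hypothesis of Lemma 11, with $\sigma(p)=1$ in large classes and $\sigma(p)=\log^\delta n$ in small classes. The space is

$$O(n+n'\log^\delta n)=O(n+nH/\log^{1-\varepsilon}n).$$

The last sentence of the theorem is Proposition 10(b). ∎

**Proof of Theorem 2.** We never need to round the query weight. The condition $\langle w(p)\rangle_s\ge\langle w\rangle_s$ holds exactly when $w$ is smaller than the next representable value above $\langle w(p)\rangle_s$, and we store that value with $p$.

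*Parts 3 and 4.* Polynomial weights give $m=O(2^s\log n)$ classes, so $H=O(\log^{1-\varepsilon}n)$. If $s=O(\log\log n)$, then $m\le\log^{O(1)}n$. Both parts follow from Theorem 1 and (1).

*Parts 1 and 2.* Define the *depth* of a point by

$$D(p)=\lfloor\log w_{\max}\rfloor-\lfloor\log w(p)\rfloor.$$

Let $D_0=2^{\lceil\log^{1-\varepsilon}n\rceil}$ and $D_i=D_{i-1}^2$. Then $2^s\le D_0$, and we may assume that $n$ is large enough that $\log n\le D_0$.

Let $G_0$ contain the points of depth less than $D_0$. For $i\ge1$, let $G_i$ contain those with $D_{i-1}\le D(p)<D_i$. Priorities decrease strictly from one group to the next. Each depth accounts for at most $2^s$ classes, so $G_i$ has $m_i\le D_i^2$ classes. Keep the nonempty groups in a list, each with its best priority.

Store $G_0$ by Theorem 1. In rank space, use two bit vectors to translate queries to $G_0$. Its entropy is at most $2\log D_0=O(\log^{1-\varepsilon}n)$. With $n_0=|G_0|\le n$, its space is

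$$O\!\left(n_0+\frac{n_0}{\log^{1-\varepsilon}n_0}\log^{1-\varepsilon}n\right)=O(n).$$

For $i\ge1$, store $G_i$ by Proposition 10(c) with $\gamma=\varepsilon/6$. These groups take $O(n)$ words in total. Since $m_i\log n\le D_i^3=D_{i-1}^6$, the start-up time of $G_i$ is $O(D_{i-1}^\varepsilon)$. This also pays for translating the query by binary search, because $\log n=O(D_0^\varepsilon)$.

To answer a query, first run it on $G_0$. The parameter $\rho$ of this subquery is at most that of the whole query. By (1), its search cost is $O(\log(W/w))$ for real coordinates and $O(\log\log(W/w))$ in rank space.

Then continue through the later groups with the stopping rules of Lemma 11. Suppose $G_i$, with $i\ge1$, is the last group opened. It contains a point $p$ with $\langle w(p)\rangle_s\ge\langle w\rangle_s$, so

$$D_{i-1}\le D(p)\le\lfloor\log w_{\max}\rfloor-\lfloor\log w\rfloor\le\log(W/w)+1.$$

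The start-up bounds grow at least geometrically, so they sum to $O(D_{i-1}^\varepsilon)=O(\log^\varepsilon(W/w))$. All remaining work takes $O(k)$ time. ∎

## 6. Limits to further improvement

### Query time

For real coordinates, $\Omega(\log\rho)$ comparisons are necessary. Give weight $w=n$ to the points $(i,i)$ for $1\le i\le\rho$, and weight 1 to all other points. The threshold queries $[i,i]\times[0,\infty)$ have $\rho$ different one-point answers, so one of them needs $\Omega(\log\rho)$ comparisons. Here $W/w\le\rho+1$, so Theorem 2(1) is optimal as well.

In rank space, the constant search time for polylogarithmically many classes cannot extend to the whole linear-space range of Theorem 1.

**Proposition 12.** Fix $0<\kappa\le1$. In rank space with up to $2^{\log^\kappa n}$ classes, every deterministic structure of $n\log^{O(1)}n$ words needs $\Omega(\log\log n)$ worst-case time for three-sided top-1 queries.

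*Proof.* We use the following case of the cell-probe lower bound of Pătraşcu and Thorup [19]. With $n\log^{O(1)}n$ cells of $\Theta(\log n)$ bits, successor search among $n$ keys of $\log n+\lfloor\log^\kappa n\rfloor$ bits needs $\Omega(\log\log n)$ probes. Here $n$ is a power of two.

Write each key as $(u,v)$, where $u$ consists of its first $\log n$ bits. Create a point whose $x$-coordinate is the key's rank in $(u,v)$-order, whose $y$-coordinate is its rank in $(v,u)$-order, and whose priority is $-v$.

Given a query $(u_0,v_0)$, two tables of size $O(n)$ supply the $x$-interval of the keys with $u=u_0$ and the $y$-threshold for $v\ge v_0$. A top-1 query on this range returns the successor. If the range is empty, the successor is the first key with $u>u_0$, which is also stored in a table. ∎

### Precision

For planar four-sided range reporting in $O(\log n+k)$ time, the best known space bound is $O(n\log^\varepsilon n)$ for fixed $\varepsilon>0$. It is due to Chazelle [8]; see [12, 22] for the status of the problem. A substantial improvement of our precision would improve that bound.

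**Proposition 13.** Let $1\le s=s(n)\le\log n$. Suppose three-sided threshold queries with polynomial weights at precision $s$ can be answered in $O(n)$ words and $O(\log n+k)$ time. Then planar four-sided range reporting can be solved in $O(n(\log n)/s)$ words and $O(\log n+k)$ time.

*Proof.* Reduce to rank space and build a tree on $y$ with fan-out $t=2^s$. It has $O((\log n)/s)$ levels. At each node, store two priority search trees [14], for ranges open upward and downward. Each takes linear space and answers queries in $O(\log n+k)$ time.

For each level, also build one instance of the assumed structure on all $n$ points. Consider a point in child $j\in[t]$ of node $v$. Its new first coordinate is its rank in $(v,x)$-order, its new second coordinate is $j$, and its weight is $2t-1-j$. This weight is an integer in $[t,2t)$, so rounding at precision $s$ leaves it unchanged. Each level takes $O(n)$ words.

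A query with a single $y$-value is trivial. Split any other query at the lowest common ancestor $v$ of its two $y$-boundaries. The priority search trees handle the two boundary children.

Let $j_1,\dots,j_2$ be the children in between. The points of $v$ in the query's $x$-range form an interval of new first coordinates, which we find by binary search. The condition $j\ge j_1$ is the third side of a range. The condition $j\le j_2$ is the weight threshold $2t-1-j_2$. So one threshold query reports the remaining points. ∎

Thus precision $\log^{1-o(1)}n$ in Theorem 2 would give planar range reporting in $n\log^{o(1)}n$ words with $O(\log n+k)$ query time. Exact polynomial weights would give it in linear space. Proposition 13 is a reduction and does not prove that either is impossible.

## References

1. P. Afshani. On dominance reporting in 3D. *ESA*, 2008.
2. S. Alstrup, G. S. Brodal, T. Rauhe. New data structures for orthogonal range searching. *FOCS*, 2000.
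3. J. L. Bentley, H. A. Maurer. Efficient worst-case data structures for range searching. *Acta Informatica* 13, 1980.
4. G. S. Brodal, R. Fagerberg, M. Greve, A. López-Ortiz. Online sorted range reporting. *ISAAC*, 2009.
5. T. M. Chan. Persistent predecessor search and orthogonal point location on the word RAM. *ACM Trans. Algorithms* 9(3), 2013.
6. T. M. Chan, K. G. Larsen, M. Pătraşcu. Orthogonal range searching on the RAM, revisited. *SoCG*, 2011. arXiv:1103.5510.
7. T. M. Chan, Y. Nekrich, S. Rahul, K. Tsakalidis. Orthogonal point location and rectangle stabbing queries in 3-d. *ICALP*, 2018. arXiv:1805.08602.
8. B. Chazelle. A functional approach to data structures and its use in multidimensional searching. *SIAM J. Comput.* 17(3), 1988.
9. J. Fischer, V. Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. *SIAM J. Comput.* 40(2), 2011.
10. M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. *J. Comput. Syst. Sci.* 47(3), 1993.
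11. M. T. Goodrich, D. Strash. Priority range trees. *ISAAC*, 2010. arXiv:1009.3527.
12. A. Grønlund, K. G. Larsen. Towards tight lower bounds for range reporting on the RAM. *ICALP*, 2016. arXiv:1411.0644.
13. J. Iacono. Alternatives to splay trees with $O(\log n)$ worst-case access times. *SODA*, 2001.
14. E. M. McCreight. Priority search trees. *SIAM J. Comput.* 14(2), 1985.
15. J. I. Munro. Tables. *FSTTCS*, 1996.
16. G. Navarro, Y. Nekrich. Optimal top-$k$ document retrieval. arXiv:1307.6789, 2013.
17. Y. Nekrich. New data structures for orthogonal range reporting and range minima queries. *SODA*, 2021. arXiv:2007.11094.
18. Y. Nekrich, G. Navarro. Sorted range reporting. *SWAT*, 2012. arXiv:1204.4509.
19. M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. *STOC*, 2006.
20. S. Rahul, Y. Tao. On top-$k$ range reporting in 2D space. *PODS*, 2015.
21. S. Rahul, Y. Tao. Generic techniques for building top-$k$ structures. *ACM Trans. Algorithms* 18(4), 2022.
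22. S. V. Thankachan. Compressed inverse suffix arrays. arXiv:2607.17287, 2026.
23. D. E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. *Inform. Process. Lett.* 17(2), 1983.
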